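# Exact round elimination for wait-free computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt's speedup theorem turns a problem of the LOCAL model into one that needs exactly one round less. Bastide and Fraigniaud asked whether every round-based model has such a theorem. For wait-free shared memory, the known extensions cover two processes, or one-dimensional colorless tasks, or only one direction of the equivalence. We answer the question. Every iterated model with nested views, including iterated immediate snapshots, has a computable exact speedup for all tasks and any number of processes. On the other hand, we exhibit a message adversary in which speedup tasks cannot be computed. Our operator gives a round-elimination proof that set agreement is impossible. More generally, we show that a colorless task reduces to a nontrivial fixed point precisely when its unsolvability is detected by spaces with finite homotopy groups.

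## 1 Introduction

A productive way to prove a lower bound on a distributed algorithm is to take away its last round. What remains solves an easier problem, and one repeats the step until no rounds are left. Linial [22] used this argument for coloring cycles. Brandt [5] made it mechanical: from a locally checkable problem on anonymous graphs of large girth, he computes a second problem that is solvable in $t-1$ rounds *if and only if* the first is solvable in $t$. Since nothing is lost in the passage, the method is complete for lower bounds in that setting.

It has proved difficult to do the same for asynchronous shared memory. Bastide and Fraigniaud [4] extended Brandt's construction under hypotheses of independence and local checkability, which in the wait-free model gave results for two processes. Fraigniaud, Paz and Rajsbaum [8] treated any number of processes with their *closure* operator, but obtained only one direction of the equivalence. Attiya, Fraigniaud, Paz and Rajsbaum [2] obtained both directions for one-dimensional colorless tasks and colorless algorithms. They also noted that closure cannot prove the impossibility of set agreement. This left open the question posed in [4]:

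<p align="center"><em>Which round-based full-information models have an analog of Brandt's theorem?</em></p>

We show that all snapshot-based iterated models have one, and that not every round-based model does.

### 1.1 Speedup tasks and fixed points

We use the formulation of [4]. A *speedup task* of $\Pi$ is a task $\Pi'$ with the same inputs that has two properties. A $t$-round algorithm for $\Pi$ gives a $(t-1)$-round algorithm for $\Pi'$, and one round of communication turns any solution of $\Pi'$ into a solution of $\Pi$.

Mere existence says little. If $\Pi$ needs exactly $t\ge1$ rounds, the protocol complex after $t-1$ rounds is a speedup task. But $t$ cannot be computed from $\Pi$, because wait-free solvability is undecidable [9]. The problem is to construct $\Pi'$ without knowing $t$.

Call a model *nested* if the sets of processes heard from in a round are totally ordered by inclusion.

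**Theorem 4.2.** *In a nested model, every task $\Pi$ has a speedup task $\mathsf{Sp}\,\Pi$ that is computable from $\Pi$.*

The construction has two steps. We first allow several simplices to share the same vertices. In this larger category the functor $M$ that performs one round has a right adjoint $R$, which removes exactly one round. The result $R\Pi$ is not a task, since part of its data belongs to groups of processes. We then observe that one round of a nested model turns any such object back into a simplicial complex. Apart from the base case, the speedup task is $MRR\,\Pi$.

The first step works in every model. The second cannot.

**Theorem 4.3.** *There is a model with twelve processes in which no computable function assigns a speedup task to every task.*

Impossibility proofs by round elimination usually exhibit a *fixed point*: a task that does not become easier under speedup. For colorless tasks we determine the exact reach of this method. We state the result informally here.

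**Theorem 6.1.** *In the iterated immediate snapshot model, a colorless task reduces to a nontrivial fixed point of $\mathsf{Sp}$ if and only if its output complexes map to a diagram of spaces that has finite homotopy groups and no section.*

For example, a loop agreement task has a fixed-point proof exactly when its loop survives in a finite quotient of the fundamental group.

### 1.2 Contributions and outline

- We prove an exact speedup theorem for arbitrary tasks and any number of processes in nested models.
- We show that no such theorem holds for all round-based models.
- We give a fixed-point proof of the impossibility of $k$-set agreement.
- We classify the colorless tasks that have fixed-point proofs, and exhibit an unsolvable task that has none.

Section 2 recalls tasks and iterated models, and Section 3 constructs the right adjoint. Section 4 proves Theorems 4.2 and 4.3. Sections 5 and 6 study fixed points, and Section 7 gives examples. Only Sections 6 and 7 use homotopy theory beyond the fundamental group.

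## 2 Tasks and iterated models

We follow the topological framework of [13]. The processes are $[n]=\{1,\dots,n\}$, and algorithms may use process names.

### 2.1 Complexes and tasks

Complexes are finite and simplices are nonempty. A *chromatic complex* has a coloring $\chi$ of its vertices by $[n]$ that is injective on each simplex. Maps between chromatic complexes are simplicial and preserve colors. We write $x|T$ for the face of $x$ with color set $T$, and $\langle S\rangle$ for the full simplex on a set $S$.

A *task* $\Pi=(I,O,\Delta)$ consists of chromatic complexes $I$ and $O$ and, for each simplex $\sigma\in I$, a subcomplex $\Delta(\sigma)\subseteq O$ with colors in $\chi\sigma$. We require $\Delta(\sigma)\subseteq\Delta(\sigma')$ when $\sigma\subseteq\sigma'$. This loses nothing, since replacing $\Delta(\sigma)$ by $\bigcap_{\sigma'\supseteq\sigma}\Delta(\sigma')$ does not change the algorithms defined below. We do not require $\Delta(\sigma)$ to be pure.

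### 2.2 Models and protocol complexes

A *model* is a chromatic complex $\mathcal M$ in which each vertex $a$ has a *carrier* $\operatorname{car}a\subseteq[n]$ containing $\chi a$. A vertex is a possible outcome of one round for one process, and its carrier is the set of processes heard from. The carrier of a simplex is the union of the carriers of its vertices. Let $\mathcal M[S]$ be the subcomplex of simplices with carrier contained in $S$.

For a chromatic complex $K$, the *protocol complex* $MK$ has as vertices the pairs $(a,x)$ with $x\in K$ and $\chi x=\operatorname{car}a$. Its simplices are the sets
$$(\alpha,x)=\{(a,\,x|\operatorname{car}a): a\in\alpha\},\qquad \alpha\in\mathcal M,\quad x\in K,\quad \chi x=\operatorname{car}\alpha .$$
Such a set determines both $\alpha$ and $x$. A *$t$-round algorithm* for $\Pi$ is a map $\delta:M^tI\to O$ with $\delta(M^t\sigma)\subseteq\Delta(\sigma)$ for every $\sigma\in I$.

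**Definition 2.1.** A model is *nested* if, in each simplex, the carriers of the vertices are totally ordered by inclusion.

The main example is the *iterated immediate snapshot* model (IIS). Its vertices are the pairs $(i,V)$ with $i\in V\subseteq[n]$, and the carrier of $(i,V)$ is $V$. A set of vertices $(i,V_i)$ with distinct colors is a simplex when the $V_i$ are nested and $i\in V_j$ implies $V_i\subseteq V_j$. This complex is a subdivision of $\langle[n]\rangle$ in which $\mathcal M[S]$ subdivides the face $\langle S\rangle$ [20].

Dropping the last condition gives iterated atomic snapshots, which are also nested. So are the affine models, given by subcomplexes of an iterated chromatic subdivision with their usual carriers.

**Definition 2.2** ([4, §2.2]). A task $(I,O',\Delta')$ is a *speedup task* of $\Pi=(I,O,\Delta)$ if:

- **(S1)** for every $t\ge1$, it is solvable in $t-1$ rounds whenever $\Pi$ is solvable in $t$ rounds;
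- **(S2)** there is a map $\beta:MO'\to O$ with $\beta(M\Delta'(\sigma))\subseteq\Delta(\sigma)$ for all $\sigma$.

Condition (S2) gives the converse of (S1): an algorithm $\theta$ for the speedup task yields the algorithm $\beta\circ M\theta$ for $\Pi$.

## 3 The right adjoint to a round

In this section the model is arbitrary.

### 3.1 Chromatic sets

A *chromatic set* $X$ is a presheaf on the poset of nonempty subsets of $[n]$. Thus it has a set $X(S)$ of simplices for each $S$, with restrictions $x\mapsto x|T$ for $T\subseteq S$. Chromatic complexes are exactly the finite chromatic sets in which every simplex is determined by its vertices.

The protocol complex extends to chromatic sets by the same formula:
$$MX(S)=\{(\alpha,x):\chi\alpha=S,\ x\in X(\operatorname{car}\alpha)\},\qquad (\alpha,x)|T=\bigl(\alpha|T,\ x|\operatorname{car}(\alpha|T)\bigr).$$
We also define
$$RX(S)=\operatorname{Hom}(\mathcal M[S],X),$$
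with restriction along the inclusions $\mathcal M[T]\subseteq\mathcal M[S]$. A simplex of $RX$ is a table of decisions for one round.

**Lemma 3.1.** *$M$ is left adjoint to $R$.*

*Proof.* Given $\varphi:MX\to Y$, define $\varphi^\sharp:X\to RY$ by $\varphi^\sharp(x)(\alpha)=\varphi(\alpha,x|\operatorname{car}\alpha)$. The formula for faces in $MX$ shows that each $\varphi^\sharp(x)$ is a map, and $\varphi^\sharp$ commutes with restriction.

Given $g:X\to RY$, define $g^\flat(\alpha,x)=g(x)(\alpha)$. This is a map because
$$g^\flat((\alpha,x)|T)=g\bigl(x|\operatorname{car}(\alpha|T)\bigr)(\alpha|T)=g(x)(\alpha|T)=g(x)(\alpha)|T .$$
The two constructions are natural and mutually inverse. ∎

A process can always forget a round. This gives a natural map $MX\to X$, namely $(\alpha,x)\mapsto x|\chi\alpha$, and by transposition a natural map $X\to RX$.

### 3.2 Specifications

Fix an input complex $I$. A *specification* $D$ consists of a chromatic set $D_\sigma$ with colors in $\chi\sigma$ for each $\sigma\in I$, together with functorial transition maps $D_\sigma\to D_{\sigma'}$ for $\sigma\subseteq\sigma'$. Maps of specifications are natural transformations. We call $D$ *finite* if every $D_\sigma$ is finite.

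We call $D$ *embedded* if the $D_\sigma$ are subobjects of one ambient chromatic set and the transition maps are the inclusions. A task is therefore an embedded specification whose ambient chromatic set is a complex. The terminal specification $\mathbf 1$ has $\mathbf 1_\sigma=\sigma$, and a *point* of $D$ is a map $\mathbf 1\to D$.

Put $(MD)_\sigma=M(D_\sigma)$, and let $(RD)_\sigma$ be the part of $R(D_\sigma)$ with colors in $\chi\sigma$. By Lemma 3.1, $M$ is again left adjoint to $R$. Both functors preserve finiteness. Both also preserve embedded specifications, by applying them to the ambient chromatic set.

**Lemma 3.2.** *The $t$-round algorithms for a task $\Pi$ are the maps $M^t\mathbf 1\to\Pi$.*

*Proof.* Each simplex $\rho$ of $M^tI$ lies in $M^t\sigma$ for a least $\sigma$. This follows by induction, since $(\alpha,x)\in M^{t+1}\sigma$ if and only if $x\in M^t\sigma$. Hence the components of a map $M^t\mathbf 1\to\Pi$ agree wherever they overlap, and they glue to an algorithm. Conversely, an algorithm restricts to such components. ∎

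We accordingly say that a specification $D$ is *solvable in $t$ rounds* if there is a map $M^t\mathbf 1\to D$. Maps of specifications carry solutions to solutions. The adjunction now gives the following.

**Corollary 3.3.** *$D$ is solvable in $t+1$ rounds if and only if $RD$ is solvable in $t$ rounds.*

**Remark 3.4.** In IIS the complex $\mathcal M[\{i\}]$ is a point, so $RO$ has the same vertices as $O$. Two tables that agree on solo executions are then distinct simplices with the same vertices. The closure of [8] retains only the vertex set of each table. This is where it loses information.

## 4 The speedup theorem

It remains to replace $R\Pi$ by a task.

### 4.1 Nested models

**Lemma 4.1.** *If the model is nested, then $MX$ is a complex for every finite chromatic set $X$.*

*Proof.* The vertices of $(\alpha,x)$ are the pairs $(a,x|\operatorname{car}a)$ with $a\in\alpha$. They determine $\alpha$. By nesting, some $a\in\alpha$ has $\operatorname{car}a=\operatorname{car}\alpha$, and the corresponding vertex determines $x$. ∎

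Let $\Gamma$ be the finite set of one-round algorithms for $\Pi$. We define
$$\mathsf{Sp}\,\Pi\;=\;MRR\,\Pi\;\sqcup\;\coprod_{\Gamma}\mathbf 1 .$$
By Lemma 4.1 this is a task, with output complex $MRRO\sqcup\coprod_\Gamma I$.

In operational terms, a process outputs the outcome of its latest round. It also outputs a table of the decisions that the original algorithm would make two rounds after the states it has just read. The process that saw the most holds a table covering everyone else's, so consistency can be checked on outputs alone. The second summand handles the case where no round has yet taken place.

**Theorem 4.2.** *In a nested model, $\mathsf{Sp}\,\Pi$ is a speedup task of $\Pi$ and is computable from $\Pi$. In particular, for every $t\geq1$, $\Pi$ is solvable in $t$ rounds if and only if $\mathsf{Sp}\,\Pi$ is solvable in $t-1$ rounds.*

*Proof.* Computability is clear from the definitions.

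For (S1), take an algorithm $\delta:M^t\mathbf 1\to\Pi$. If $t=1$, the summand indexed by $\delta$ is a point of $\mathsf{Sp}\,\Pi$. If $t\ge2$, transposing twice gives $M^{t-2}\mathbf 1\to RR\,\Pi$. Applying $M$ gives $M^{t-1}\mathbf 1\to MRR\,\Pi$.

For (S2), note that $M$ preserves disjoint unions. On the first summand let $\beta$ be the composite of counits
$$MMRRO\longrightarrow MRO\longrightarrow O .$$
By naturality it carries $MMRR\,\Delta(\sigma)$ into $\Delta(\sigma)$. On the summand indexed by $\delta\in\Gamma$, let $\beta=\delta$. ∎

### 4.2 A model without computable speedup

Without nesting, a decision can depend on two long histories that no process has seen together before the last round. We use this to prove the negative result.

**Theorem 4.3.** *There is a model with twelve processes in which no computable function assigns a speedup task to every task.*

*The model.* There are eight *sources* $a^f_i,b^f_i$ and four *observers* $e_{ij}$, where $f,i,j\in\{0,1\}$. Every process hears from itself.

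The sources form four pairs $\{a^f_0,a^f_1\}$ and $\{b^f_0,b^f_1\}$. In each round, independently in each pair, at least one member hears from the other. The adversary also chooses a *mode* $f$, and each $e_{ij}$ hears from $a^f_i$ and $b^f_j$. There is no other communication. The simplices of $\mathcal M$ are the faces of these communication patterns.

We take the input complex to be a single simplex, so its faces $\sigma$ are sets of processes. A simplex lies in $M^t\sigma$ exactly when its views involve only processes in $\sigma$.

Each pair runs two-process IIS. After $r$ rounds its views form a path with vertices $0,\dots,3^r$, whose edges are the executions of the pair. The views of the member with index $i$ are the vertices of parity $i$. Vertex $0$ is the only view not involving member $1$, and vertex $3^r$ is the only view not involving member $0$.

*Fillings.* Let $K$ be a complex containing a 4-cycle $\gamma$ with consecutive vertices $u_{00},u_{10},u_{11},u_{01}$. A *$p\times q$ filling* is a function $\ell:\{0,\dots,p\}\times\{0,\dots,q\}\to V(K)$ that sends the corners of each unit square onto a simplex and satisfies
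$$\ell(0,y)\in\{u_{00},u_{01}\},\quad \ell(p,y)\in\{u_{10},u_{11}\},\quad \ell(x,0)\in\{u_{00},u_{10}\},\quad \ell(x,q)\in\{u_{01},u_{11}\}.$$
Repeating rows and columns enlarges a filling to any greater size.

A filling exists if and only if $\gamma$ is null-homotopic. Indeed, triangulating the grid turns a filling into a null-homotopy. Conversely, take a map of the square that sends its four sides to the four edges of $\gamma$. On a sufficiently fine grid, the squares around each grid point map into the open star of some vertex, and these vertices form a filling.

Whether $\gamma$ is null-homotopic is undecidable, by the Novikov–Boone theorem. To see this, adjoin to a presentation a generator equal to a given word, and triangulate the presentation complex so that this generator is a 4-cycle.

*The task $\Pi_K$.* Sources have one possible output. An observer outputs a pair $(f,v)$, consisting of a *flag* $f\in\{0,1\}$ and a vertex $v$ of $K$. A set of outputs of processes in $\sigma$ is legal if its observers have a common flag $f$, their vertices span a simplex, and each of these vertices $v$ satisfies:

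- $v\in\{u_{00},u_{01}\}$ if $a^f_1\notin\sigma$, and $v\in\{u_{10},u_{11}\}$ if $a^f_0\notin\sigma$;
- $v\in\{u_{00},u_{10}\}$ if $b^f_1\notin\sigma$, and $v\in\{u_{01},u_{11}\}$ if $b^f_0\notin\sigma$.

*Proof of Theorem 4.3.* Let $\Pi'$ be a speedup task of $\Pi_K$ with fewer than $m$ output vertices. We show that if a filling exists, then an $m\times m$ filling exists. Computable speedup tasks would therefore decide whether $\gamma$ is null-homotopic.

Let $r$ be least such that a $3^r\times3^r$ filling $\ell_0$ exists. We may assume $r\ge1$. Then $\Pi_K$ is solvable in $r+1$ rounds: each observer outputs $(f,\ell_0(x,y))$, where $f$ is the last mode and $x,y$ are the two views it has just received. By (S1) there is an $r$-round algorithm $\theta$ for $\Pi'$. By (S2), $\delta=\beta\circ M\theta$ is an $(r+1)$-round algorithm for $\Pi_K$.

Consider the executions whose first $r$ rounds have mode $1$ and whose last round has mode $0$. The final view of $e_{ij}$ is determined by the following data:

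- the views $x,y$ of $a^0_i,b^0_j$ after $r$ rounds;
- the views $x',y'$ of $a^1_i,b^1_j$ after $r-1$ rounds.

The final views of the four observers are thus given by one edge in each of four paths, and every choice of edges occurs. Replacing one edge by an adjacent edge leaves the views of two observers unchanged. Hence $\delta$ outputs the same flag in all these executions.

Suppose this flag is $1$, and fix the edges for the two pairs with superscript $0$. Label $(x',y')$ by the vertex output by the observer whose indices are the parities of $x'$ and $y'$. Each unit square comes from an execution, so its labels span a simplex. If $x'=0$, the observer's view does not involve $a^1_1$, so its label lies in $\{u_{00},u_{01}\}$. The other three sides are similar. We obtain a $3^{r-1}\times3^{r-1}$ filling, contrary to the choice of $r$.

So the flag is $0$. Fixing the edges for the pairs with superscript $1$, we obtain in the same way a $3^r\times3^r$ filling $\ell(x,y)$. The views of the observers after $r$ rounds are now fixed. Since $\delta=\beta\circ M\theta$, the value $\ell(x,y)$ depends only on $\theta(x)$ and $\theta(y)$. Thus $\ell$ has fewer than $m$ distinct columns and fewer than $m$ distinct rows.

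If columns $x_1<x_2$ are equal, deleting columns $x_1+1,\dots,x_2$ leaves a filling. The width stays positive, because the first and last columns take values in disjoint sets. The same applies to rows. Repeating these deletions and then enlarging gives an $m\times m$ filling. ∎

## 5 Fixed points

From now on the model is IIS.

A *reduction* between tasks with the same input complex is a map of specifications. This includes every rule by which a process computes a new output from its old output and its own input.

A task $F$ is a *fixed point* if there is a reduction $\mathsf{Sp}\,F\to F$. It is *nontrivial* if it is not solvable in zero rounds. By Theorem 4.2 and induction on the number of rounds, a nontrivial fixed point is unsolvable. A *certificate* for $\Pi$ is a reduction from $\Pi$ to a nontrivial fixed point. It proves that $\Pi$ is unsolvable.

### 5.1 Closed specifications

Call a specification $G$ *closed* if there is a map $RG\to G$. We show that certificates can be constructed entirely among specifications.

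**Lemma 5.1.** *For every finite specification $G$ there are a finite embedded specification $EG$ and a map $EG\to G$ through which every map from an embedded specification to $G$ factors.*

*Proof.* We first define the ambient chromatic set. A simplex with color set $S$ is a family $(U_T,g_T)$ indexed by the nonempty $T\subseteq S$, subject to the following conditions.

- $U_T$ is an upward closed set of simplices $\sigma\in I$, each with $T\subseteq\chi\sigma$.
- $g_T$ is a family of elements $g_{T,\sigma}\in G_\sigma(T)$, for $\sigma\in U_T$, compatible with the transition maps.
- If $T'\subseteq T$, then $U_T\subseteq U_{T'}$, and $g_{T,\sigma}|T'=g_{T',\sigma}$ for $\sigma\in U_T$.

Restriction discards the indices not contained in the smaller color set. Let $(EG)_\sigma(S)$ consist of the families with $\sigma\in U_S$, and send such a family to $g_{S,\sigma}$.

Let $D$ be embedded and let $\varphi:D\to G$. Send an ambient simplex $x$ of $D$ to the family with $U_T=\{\sigma: x|T\in D_\sigma\}$ and $g_{T,\sigma}=\varphi_\sigma(x|T)$. This is the required factorization. ∎

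**Proposition 5.2.** *A task $\Pi$ has a certificate if and only if it maps to a finite closed specification with no points.*

*Proof.* Let $\Pi\to F$ be a certificate, and put $G=RF$. Then $\Pi\to F\to G$. The reduction $MRRF\to F$ transposes to $RG\to G$. A point of $G$ would be a one-round algorithm for the unsolvable task $F$.

Conversely, let $\Pi\to G$ with $G$ finite, closed and without points. By Corollary 3.3 and induction, $G$ is unsolvable. Put
$$F=\Pi\sqcup MEG,$$
which is a task by Lemma 4.1. The maps $MEG\to EG\to G$ give a map $F\to G$. So $F$ is unsolvable, and in particular $\mathsf{Sp}\,F=MRRF$.

The specification $RRF$ is embedded, so the composite $RRF\to RRG\to RG\to G$ factors through $EG$. Applying $M$ gives $\mathsf{Sp}\,F\to MEG\subseteq F$. ∎

The reductions built in the second half of this proof are simplicial maps of output complexes. So allowing reductions to consult inputs does not change which tasks have certificates.

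### 5.2 Set agreement

In *$k$-set agreement*, processes receive arbitrary inputs from a finite set of more than $k$ values. They must output at most $k$ distinct values, all among the inputs of the participants. Write $\operatorname{val}\sigma$ for the set of values occurring in $\sigma$.

The obstruction in the next proof is the chain-map obstruction of Herlihy and Rajsbaum [14]. What is new is that it forms a finite fixed point.

**Theorem 5.3.** *If $n>k$, then $k$-set agreement has a certificate.*

*Proof.* Let $L_\sigma$ be the complex of subsets of $\operatorname{val}\sigma$ with at most $k$ elements. Let $C_*$ denote chains with coefficients in $\mathbb F_2$, and require all chain maps to preserve the augmentation. For $S\subseteq\chi\sigma$, put
$$G_\sigma(S)=\{\text{chain maps } C_*\langle S\rangle\to C_*L_\sigma\}.$$
This defines a finite specification. Let $X$ be a chromatic set with colors in $\chi\sigma$. Since $X$ is the colimit of its simplices, maps $X\to G_\sigma$ are the same as chain maps $C_*X\to C_*L_\sigma$. Forgetting process names therefore maps the task to $G$.

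For the same reason, $(RG)_\sigma(S)$ is the set of chain maps $C_*\mathcal M[S]\to C_*L_\sigma$. The subdivision chain map $C_*\langle S\rangle\to C_*\mathcal M[S]$ sends a face $T$ to the sum of the top-dimensional simplices of $\mathcal M[T]$. It is natural in $S$, so precomposing with it gives $RG\to G$.

Suppose $G$ had a point. Take $\sigma$ with $k+1$ processes holding distinct values. The point gives a chain map $\varphi:C_*\sigma\to C_*L_\sigma$ with $\varphi(\tau)\in C_*L_\tau$ for each face $\tau$.

For a proper face $\tau$, the only nonzero chain of $L_\tau$ in the dimension of $\tau$ is $\operatorname{val}\tau$. The augmentation forces $\varphi(\tau)=\operatorname{val}\tau$ for vertices. The boundary formula then forces the same for all proper faces, by induction. Hence $\partial\varphi(\sigma)\ne0$. But $\varphi(\sigma)=0$, because $L_\sigma$ has no $k$-simplices. So $G$ has no points, and Proposition 5.2 applies. ∎

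## 6 Classifying fixed points

A *colorless task* $(I_0,O_0,\Delta_0)$ consists of two uncolored complexes and a monotone assignment of subcomplexes $\Delta_0(s)\subseteq O_0$ to the simplices $s\in I_0$.

Its *$n$-process version* $\Pi=(I,O,\Delta)$ is defined as follows. The simplices of $I$ are the assignments of values to nonempty sets of processes whose value set is a simplex of $I_0$, and likewise for $O$. An assignment $\tau$ lies in $\Delta(\sigma)$ when $\chi\tau\subseteq\chi\sigma$ and $\operatorname{val}\tau\in\Delta_0(\operatorname{val}\sigma)$. Simplices of $I_0$ with more than $n$ vertices never occur, so we assume $\dim I_0<n$.

A *diagram* on a complex $L$ is a functor on its poset of simplices, ordered by inclusion. A *section* of a diagram of spaces $Q$ is a natural family of continuous maps $|s|\to Q(s)$. We call a space *$\pi$-finite* if it has finitely many path components and all its homotopy groups are finite.

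A *finite obstruction* for a task, colored or colorless, is a diagram $Q$ on its input complex with three properties:

- every $Q(s)$ is $\pi$-finite;
- $Q$ receives a natural map from the realizations of the legal output complexes;
- $Q$ has no section.

**Theorem 6.1.** *Let $\Pi$ be the $n$-process version of a colorless task. The following are equivalent.*

1. *$\Pi$ has a certificate.*
2. *The colorless task has a finite obstruction.*
3. *$\Pi$ has a finite obstruction.*

*The implication from (3) to (1) holds for every task.*

### 6.1 Recollections on diagrams

We use the following standard facts [10, 18, 19]. A simplicial set is *degreewise finite* if it has finitely many simplices in each dimension. A degreewise finite Kan complex is $\pi$-finite.

- **(H1)** The existence of a section is invariant under objectwise weak equivalence. Let $A$ be a monotone family of contractible simplicial subsets of one simplicial set, in which each simplex lies in a least member. If $Q$ is objectwise Kan, there is a map $A\to Q$ if and only if $|Q|$ has a section. Indeed, $A$ is projectively cofibrant, and both conditions say that $\operatorname{holim}Q$ is nonempty.
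- **(H2)** Diagrams of simplicial sets have a Reedy model structure with objectwise cofibrations and weak equivalences. A diagram $Q$ is fibrant when each map $Q(s)\to\lim_{s'\supsetneq s}Q(s')$ is a Kan fibration. In that case its limit is Kan, and $Q\to\operatorname{Sing}|Q|$ has a natural retraction.
- **(H3)** Every Kan fibration has a minimal fibration as a fibrewise deformation retract. A minimal fibration is trivial over each simplex of its base. A minimal $\pi$-finite Kan complex is degreewise finite.
- **(H4)** Kan's functor $\operatorname{Ex}Z=\operatorname{Hom}(\operatorname{Sd}\Delta^\bullet,Z)$ has a natural map $Z\to\operatorname{Ex}Z$. The colimit $\operatorname{Ex}^\infty Z$ of its iterates is a Kan complex.

**Lemma 6.2.** *If $Q$ is a diagram of $\pi$-finite spaces, there is an objectwise weak equivalence $\operatorname{Sing}Q\to Q'$ with $Q'$ fibrant and degreewise finite.*

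*Proof.* We define $Q'(s)$ by descending induction. The limit $W=\lim_{s'\supsetneq s}Q'(s')$ is degreewise finite, and it is Kan by (H2).

Factor $\operatorname{Sing}Q(s)\to W$ as a weak equivalence followed by a fibration. Compose the weak equivalence with a fibrewise deformation retraction onto a minimal fibration $Q'(s)\to W$.

Both $Q'(s)$ and $W$ are $\pi$-finite, so the long exact sequence shows that the fibres are $\pi$-finite. By (H3) the fibres are degreewise finite, and finitely many simplices lie over each simplex of $W$. ∎

### 6.2 From obstructions to fixed points

*Proof that (3) implies (1).* Let $Q$ be a finite obstruction for $\Pi$, and take $Q'$ from Lemma 6.2.

A chromatic set $X$ determines a simplicial set $UX$, by ordering the vertices of each simplex by color and freely adding degeneracies. The functor $U$ has a right adjoint $\psi$, given by $\psi Z(S)=Z_{|S|-1}$. Let $G_\sigma$ be the part of $\psi Q'(\sigma)$ with colors in $\chi\sigma$. Then $G$ is finite, and maps $D\to G$ correspond to natural maps $UD\to Q'$.

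The maps $U\Delta(\sigma)\to\operatorname{Sing}|\Delta(\sigma)|\to\operatorname{Sing}Q(\sigma)\to Q'(\sigma)$ give $\Pi\to G$. A point of $G$ would give a section of $|Q'|$, and hence of $Q$ by (H1). So $G$ has no points.

The subdivision homeomorphisms $|\langle S\rangle|\cong|\mathcal M[S]|$ are compatible with inclusions of faces. Now $M\langle S\rangle=\mathcal M[S]$, and $M$, $U$ and realization all preserve colimits. So these homeomorphisms extend to a homeomorphism $|UX|\cong|UMX|$ natural in $X$.

Using the counit $MRG\to G$ and the retraction from (H2), we obtain
$$URG\to\operatorname{Sing}|URG|\cong\operatorname{Sing}|UMRG|\to\operatorname{Sing}|Q'|\to Q' .$$
This corresponds to a map $RG\to G$. Proposition 5.2 now gives a certificate. ∎

*Proof that (2) implies (3).* Let $Q$ be a finite obstruction on $I_0$. Forgetting process names gives natural maps $|\Delta(\sigma)|\to Q(\operatorname{val}\sigma)$. We must show that $Q\circ\operatorname{val}$ has no section, so suppose $q$ is one.

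Choose a vertex $v(s)$ of each $s\in I_0$. For a chain $c=(s_1\subsetneq\dots\subsetneq s_m)$, put
$$\lambda c=\{(\#s_j,\,v(s_j)):1\le j\le m\},$$
where $\#s_j$ is the number of vertices of $s_j$. Since $\#s_m\le n$, this is a simplex of $I$, and $\operatorname{val}\lambda c\subseteq s_m$.

For $s\supseteq s_m$, consider the composite
$$|c|\cong|\lambda c|\xrightarrow{\ q\ }Q(\operatorname{val}\lambda c)\to Q(s).$$
These maps glue over the barycentric subdivision of $|s|$ and are natural in $s$. They form a section of $Q$, which is a contradiction. ∎

### 6.3 From fixed points to obstructions

The converse is more delicate, because a certificate may use process names in an essential way. We first remove the names with a second right adjoint. We then extract a Kan complex from the closure map.

A *symmetric set* $Y$ is a presheaf on nonempty finite sets. Its underlying simplicial set $uY$ has $(uY)_d=Y(\{0,\dots,d\})$. For a complex $L$, let $NL(A)$ be the set of functions from $A$ to the vertices of $L$ whose image is a simplex.

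A map $NL\to Y$ is a family of elements $y_\rho\in Y(\rho)$, for $\rho\in L$, compatible with inclusions. If the vertices of $L$ are ordered, the same families describe the simplicial maps from the ordered complex to $uY$.

Let $BA$ be the barycentric subdivision of $\langle A\rangle$. It is functorial in $A$ by direct image. Define a symmetric set by
$$(\operatorname{Ex}Y)(A)=\operatorname{Hom}(NBA,\,Y).$$
By the preceding paragraph, $u\operatorname{Ex}Y$ is Kan's $\operatorname{Ex}(uY)$.

For a diagram $Y$ of symmetric sets on $I_0$, define a specification by
$$(\Psi Y)_\sigma(S)=Y(\operatorname{val}\sigma)(S)\qquad(S\subseteq\chi\sigma).$$
Then $\Pi=\Psi(N\Delta_0)$. The functor $\Psi$ is precomposition with a functor from the finite poset of pairs $(\sigma,S)$. It therefore has a right adjoint $\Psi_*$, given by right Kan extension. If $G$ is finite, each set $(\Psi_*G)(s)(A)$ is a finite limit of finite sets, and hence finite.

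**Lemma 6.3.** *There is a natural map $\Psi\operatorname{Ex}Y\to R\Psi Y$.*

*Proof.* Let $g:NBS\to Y(\operatorname{val}\sigma)$. For $\alpha\in\mathcal M[S]$, the function $c_\alpha:\chi a\mapsto\operatorname{car}a$ on $\chi\alpha$ has a chain as its image. So it is an element of $NBS(\chi\alpha)$. The assignment $\alpha\mapsto g(c_\alpha)$ commutes with faces, and thus defines a map $\mathcal M[S]\to(\Psi Y)_\sigma$. This construction is natural in $S$, $\sigma$ and $Y$. ∎

*Proof that (1) implies (2).* By Proposition 5.2 there is a map $\Pi\to G$, with $G$ finite, closed and without points. Put $Y=\Psi_*G$. We have maps $N\Delta_0\to Y$ and $\Psi Y\to G$. The composite
$$\Psi\operatorname{Ex}Y\to R\Psi Y\to RG\to G$$
transposes to $\operatorname{Ex}Y\to Y$. So $Z=uY$ is a diagram of degreewise finite simplicial sets with a map $\operatorname{Ex}Z\to Z$.

By iteration, the set of natural maps $\operatorname{Ex}^jZ\to Z$ is nonempty for every $j$. It is a closed subset of a product of finite sets, and so it is compact Hausdorff. These sets form an inverse system under restriction, and its limit is nonempty. We obtain a natural map $r:\operatorname{Ex}^\infty Z\to Z$.

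Let $\eta:Z\to\operatorname{Ex}^\infty Z$ be the canonical map, and put $e=r\eta$. On each finite set $Z(s)_d$, the sequences $e^{m!}$ and $e^{m!-1}$ are eventually constant. Their limits $p$ and $p'$ are endomorphisms of the diagram $Z$, and they satisfy $p^2=p$ and $p'e=p$.

Let $Q\subseteq Z$ be the image of $p$. The composite
$$Q\xrightarrow{\ \eta\ }\operatorname{Ex}^\infty Z\xrightarrow{\ pp'r\ }Q$$
is the identity. By (H4), each $Q(s)$ is a retract of a Kan complex, and hence Kan. It is also degreewise finite, so it is $\pi$-finite. Ordering the vertices of $O_0$ gives natural maps
$$|\Delta_0|\to|uN\Delta_0|\to|Z|\xrightarrow{\ p\ }|Q| .$$

Suppose that $|Q|$ had a section. The simplicial sets $uN\langle s\rangle$ are contractible, and each of their simplices lies in a least one. By (H1) there are natural maps $uN\langle s\rangle\to Q(s)\subseteq Z(s)$.

For $\sigma\in I$, list the values of $\sigma$ in order of process name. This list is a simplex of $uN\langle\operatorname{val}\sigma\rangle$. Using the same order on $\chi\sigma$, its image is an element of $Y(\operatorname{val}\sigma)(\chi\sigma)$. These elements are compatible with faces and transition maps, so they form a point of $\Psi Y$. This gives a point of $G$, which is impossible.

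Thus $|Q|$ is a finite obstruction, and the proof of Theorem 6.1 is complete. ∎

## 7 Examples

We apply Theorem 6.1 to tasks that ask for a sphere to be filled. Let $I_0$ be a simplex of dimension $d+1$, with $d\ge1$ and $n\ge d+2$. Suppose that $\Delta_0(s)$ is contractible for each proper face $s$, and that the top simplex is assigned a connected complex $X$.

By the carrier lemma there is a map $\gamma:|\partial I_0|\to|X|$ that sends each $|s|$ into $|\Delta_0(s)|$, and any two such maps are homotopic. A colorless task with $\dim I_0<n$ is wait-free solvable exactly when $|\Delta_0|$ has a section [13]. In the present case this means that $\gamma$ is null-homotopic.

**Lemma 7.1.** *Such a task has a certificate if and only if there is a map $h$ from $|X|$ to a $\pi$-finite space such that $h\gamma$ is not null-homotopic.*

*Proof.* Given a finite obstruction, let $h$ be the component of its structure map at the top simplex. A null-homotopy of $h\gamma$, together with the images of $\gamma$ over the proper faces, would be a section.

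Conversely, given $h:|X|\to P$, put $Q(s)=|\Delta_0(s)|$ for the proper faces and assign $P$ to the top simplex. A section of $Q$ would be a null-homotopy of $h\gamma'$ for some $\gamma'$ carried by $\Delta_0$. Such a $\gamma'$ is homotopic to $\gamma$. ∎

### 7.1 Loop agreement

The case $d=1$ includes loop agreement [15].

**Corollary 7.2.** *A loop agreement task on at least three processes has a certificate if and only if its loop is nontrivial in some finite quotient of $\pi_1X$.*

*Proof.* A finite quotient $H$ gives a map $|X|\to BH$. Conversely, the image of $\pi_1X$ in the fundamental group of a $\pi$-finite space is a finite quotient. Now apply Lemma 7.1. ∎

Higman's four-generator group is infinite and has no nontrivial finite quotient [17]. Triangulate its presentation complex, and take the loop of a nontrivial generator. The resulting three-process task is unsolvable but has no certificate.

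Bridson and Wilton [6] proved that it is undecidable whether a finitely presented group has a nontrivial finite quotient. Applying Corollary 7.2 to each generator shows that the existence of a certificate is undecidable as well.

### 7.2 Higher spheres

**Corollary 7.3.** *If $d\ge2$ and $X$ is simply connected, then the task has a certificate if and only if it is unsolvable.*

*Proof.* For a simply connected finite complex, the homotopy groups are finitely generated, and the homotopy groups of its profinite completion are their profinite completions [1, 23]. Finitely generated abelian groups are residually finite. So every nonzero element of $\pi_dX$ remains nonzero under some map to a $\pi$-finite space. Now apply Lemma 7.1. ∎

Certificates therefore detect more than homology does. For instance, a triangulated mapping cylinder of the Hopf map $S^3\to S^2$ gives an unsolvable five-process task with a certificate, although the Hopf map is zero on reduced homology.

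## 8 Conclusions and related work

We have shown that round elimination is exact in iterated models with nested views, and that it cannot be made effective in all round-based models. For colorless tasks in IIS, its fixed points see precisely the obstructions that survive in $\pi$-finite spaces.

### 8.1 Related work

*Speedup theorems.* The question and the definition of a speedup task are due to Bastide and Fraigniaud [4]. Their construction, like Brandt's [5], uses sets of sets of outputs and depends on an independence property. Ours does not need that property, because a nested round supplies a process that can hold the whole table.

The closure operators of [2, 8] keep the original output values. This makes them much easier to calculate by hand than $\mathsf{Sp}$, but they trivialize set agreement [2]. They also apply to some models that are not nested, such as iterated collect [8]. Attiya et al. proved that their operator is complete for one-dimensional colorless tasks. Theorem 6.1 describes what fixed points can prove in every dimension.

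*Presheaves and right adjoints.* Chromatic sets, and the treatment of an iterated protocol as a functor on them, appear in the work of Goubault, Hummes Flores, Kniazev, Ledent and Rajsbaum [11]. The functor $R$ is the chromatic counterpart of Kan's $\operatorname{Ex}$ [19]. For graphs, the existence of comparable right adjoints was studied by Foniok and Tardif [7].

Gratzer, Weinberger and Buchholtz [12], building on Licata, Orton, Pitts and Spitters [21], use a related technique in type theory. They pass to a larger presheaf category in which a right adjoint exists, and then prove that the object built from it lies in the original category. Lemma 4.1 plays the part of that second step here.

*Obstructions and universality.* Algebraic obstructions to wait-free solvability were developed by Herlihy and Rajsbaum [14] and by Havlicek [16]. The undecidability theorem of Gafni and Koutsoupias [9] already implies that some unsolvable task lacks a certificate, since certificates can be enumerated. Theorem 6.1 says exactly which colorless tasks these are. The corresponding question of universality in the LOCAL model is studied by Balliu et al. [3].

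### 8.2 Future work

Iterated collect is not nested, and we do not know whether it has computable speedup tasks. For tasks that are not colorless, a finite obstruction is sufficient for a certificate, but we have no characterization. Finally, it would be useful to extend the construction to comparison-based algorithms, for which the closure method is known to fail [2].
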